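\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}{Theorem}

\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}

\begin{document}

\title{The Strong Converse for Multimessage Multicast Networks: A Short Proof by Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Fong and Tan: in a discrete memoryless multimessage multicast network (DM-MMN), codes whose error probabilities stay bounded away from one must obey the rate constraint of every cut. The proof averages the channel symbols over the correctly decoded transmissions, builds from this average a channel that carries nothing across the cut, and applies Jensen's inequality once. It uses no R\'enyi divergence, type counting or concentration inequality. Because the average does not depend on the cut, the argument also recovers the known stronger form of the theorem, in which one input distribution serves all cuts and the probability of correct decoding decays exponentially.
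\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper concerns discrete memoryless multimessage multicast networks (DM-MMNs), where several sources send independent messages and each destination has to recover all of them. El Gamal's \emph{cut-set bound} \cite{elgamal81}, \cite[Chapter~18]{elgamalKim} limits the total rate of the sources in a set of nodes $T$ to $I(X_T;Y_{T^c}|X_{T^c})$ whenever a destination lies outside $T$.

The textbook derivation uses Fano's inequality and gives a \emph{weak converse}, which applies to codes with vanishing error probability. A \emph{strong converse} asserts the same limit for every asymptotic error probability $\epsilon<1$. Fong and Tan \cite[Theorem~1]{FT16} proved such a statement for all DM-MMNs, with an input distribution that may vary from cut to cut. The difficulty is that every node may react to what it has received, so the channel outputs need not be independent even when the messages are given.

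\subsection{Main Contribution}
We prove the theorem of \cite{FT16} with one elementary lemma and one chain of inequalities. The lemma says that a decoder can only guess if nothing crosses the cut. The chain rests on the following observation. When one code is run over two memoryless channels, the log-likelihood ratio is a sum of $n$ copies of the same function of an input-output pair. Its mean, conditioned on any event, therefore depends only on one single-letter distribution, however the nodes interact. We condition on correct decoding first and choose the second channel afterwards.

The contribution is the proof. The theorem, including the stronger form obtained here, is known.

\subsection{Related Work}
The original proof \cite{FT16} is based on the R\'enyi divergence. The work closest to ours is the later paper of Fong and Tan \cite{FT19}, which obtains a common input distribution and exponential decay for multiple unicast demands. It uses the method of types, following the point-to-point results of Dueck and K\"orner \cite{DK79} and Csisz\'ar and K\"orner \cite{CK82}. The form of our exponent comes from these three papers. Kosut and Kliewer \cite{KK19} gave another proof, which covers multicast demands, through edge removal and a causal blowing-up lemma.

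Our ingredients have all been used before. Conditioning on correct decoding is the change of measure of Gu and Effros \cite{GE09}, developed by Tyagi and Watanabe \cite{TW20} and by Hamad, Wigger and Sarkiss \cite{HWS23}. The last two papers also evaluate the mean logarithm of a product distribution through a time-averaged marginal. Running a code over an auxiliary channel goes back to Haroutunian \cite{Har68}, and it underlies both the meta-converse \cite{PPV10} and the simulating distributions of \cite{FT16}. Our Jensen step is the inequality behind the EM algorithm \cite{DLR77}. We have not seen these ingredients combined as below.

\subsection{Paper Outline}
Section~\ref{secNotation} fixes notation, and Section~\ref{secModel} states the model and the theorem. Section~\ref{secSimulating} proves the lemma. Section~\ref{secProof} proves the theorem and compares the argument with earlier ones. Section~\ref{secTight} draws the consequence for networks with tight cut-set bound, and Section~\ref{secConclusion} concludes.

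\section{Notation}\label{secNotation}
All alphabets are finite, and logarithms are binary. The nodes form the set $\mathcal{I}\triangleq\{1,\ldots,N\}$. For $T\subseteq\mathcal{I}$ we write $T^c\triangleq\mathcal{I}\setminus T$, $x_T\triangleq(x_i:i\in T)$ and $\mathcal{X}_T\triangleq\prod_{i\in T}\mathcal{X}_i$, and likewise for other letters. An empty tuple is a constant. The index $k$ denotes time, and $y_T^k\triangleq(y_{T,1},\ldots,y_{T,k})$. Boldface denotes a tuple over all nodes, so $\bx=x_{\mathcal{I}}$ and $\bx_k=x_{\mathcal{I},k}$.

For a distribution $v$ on $\mathcal{X}_{\mathcal{I}}\times\mathcal{Y}_{\mathcal{I}}$, the symbols $H_v$ and $I_v$ denote entropy and mutual information under $v$. Conditional distributions of $v$ are identified by their arguments, as in $v(y_{T^c}|x_{T^c})$, and are taken to be uniform when the condition has probability zero. For a channel $q$ we write
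\[
D(v_{\bY|\bX}\|q|v_{\bX})\triangleq\sum_{\bx,\by:\,v(\bx,\by)>0}v(\bx,\by)\log\frac{v(\by|\bx)}{q(\by|\bx)}.
\]
This is the relative entropy between $v$ and $v_{\bX}q$, so it is nonnegative and vanishes only if $v=v_{\bX}q$.

\section{Problem Formulation and Main Result}\label{secModel}
The model is that of \cite{FT16}.

\begin{Definition}
A \emph{DM-MMN} is specified by a channel $q(\by|\bx)$ from $\mathcal{X}_{\mathcal{I}}$ to $\mathcal{Y}_{\mathcal{I}}$, a set of sources $\mathcal{S}\subseteq\mathcal{I}$ and a nonempty set of destinations $\mathcal{D}\subseteq\mathcal{I}$. A \emph{cut} is a member of
\[
\mathcal{T}\triangleq\{T\subseteq\mathcal{I}:T^c\cap\mathcal{D}\ne\emptyset\}.
\]
In particular, the empty set is a cut. A \emph{rate tuple} is a nonnegative tuple $R_{\mathcal{I}}$ with $R_i=0$ for $i\notin\mathcal{S}$, and we put $R(T)\triangleq\sum_{i\in T}R_i$.
\end{Definition}

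\begin{Definition}\label{defCode}
In an \emph{$(n,R_{\mathcal{I}})$-code}, node $i$ holds a message $W_i\in\mathcal{W}_i\triangleq\{1,\ldots,\lceil2^{nR_i}\rceil\}$ and sends
\[
X_{i,k}=\phi_{i,k}(W_i,Y_i^{k-1})
\]
at time $k=1,\ldots,n$. Destination $j$ estimates the message of source $i$ by $\psi_{i,j}(W_j,Y_j^n)$. The functions $\phi_{i,k}$ and $\psi_{i,j}$ are arbitrary. The event of \emph{correct decoding} is
\[
\mathcal{A}\triangleq\{\psi_{i,j}(W_j,Y_j^n)=W_i\text{ for all }(i,j)\in\mathcal{S}\times\mathcal{D}\}.
\]
\end{Definition}

Given a code, we regard $(\bw,\by^n)$ as the outcome of the experiment. The inputs $\bx_k$ and the event $\mathcal{A}$ are determined by the outcome in a way that does not involve the channel.

\begin{Definition}
For any channel $r$ from $\mathcal{X}_{\mathcal{I}}$ to $\mathcal{Y}_{\mathcal{I}}$, let
\begin{equation}
P_r(\bw,\by^n)\triangleq\frac{1}{|\mathcal{W}_{\mathcal{I}}|}\prod_{k=1}^n r(\by_k|\bx_k).\label{eqLaw}
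\end{equation}
This is the distribution of the outcome when the messages are independent and uniform and $r$ is used without memory. The \emph{average error probability} of the code on the DM-MMN is $1-P_q(\mathcal{A})$.
\end{Definition}

\begin{Definition}
The \emph{$\epsilon$-capacity region} $\mathcal{C}_\epsilon$ consists of the rate tuples $R_{\mathcal{I}}$ that admit a sequence of $(n,R_{\mathcal{I}})$-codes whose average error probabilities $\epsilon_n$ satisfy $\limsup_{n\to\infty}\epsilon_n\le\epsilon$.
\end{Definition}

\begin{Theorem}\label{thmMain}
For a cut $T$ and an input distribution $p_{\bX}$, let $\mathcal{R}(T,p_{\bX})$ be the set of rate tuples satisfying
\[
R(T)\le I_{p_{\bX}q}(X_T;Y_{T^c}|X_{T^c}),
\]
and let
\[
\mathcal{R}_{\text{cut-set}}\triangleq\bigcup_{p_{\bX}}\bigcap_{T\in\mathcal{T}}\mathcal{R}(T,p_{\bX}),
\qquad
\mathcal{R}_{\text{out}}\triangleq\bigcap_{T\in\mathcal{T}}\bigcup_{p_{\bX}}\mathcal{R}(T,p_{\bX}).
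\]
For every DM-MMN and every $\epsilon\in[0,1)$,
\begin{equation}
\mathcal{C}_\epsilon\subseteq\mathcal{R}_{\text{cut-set}}\subseteq\mathcal{R}_{\text{out}}.\label{eqMain}
\end{equation}
\end{Theorem}

The statement $\mathcal{C}_\epsilon\subseteq\mathcal{R}_{\text{out}}$ is \cite[Theorem~1]{FT16}. The second inclusion in \eqref{eqMain} is immediate from the definitions, so we only have to prove the first.

\section{Simulating Channel}\label{secSimulating}
Let $v$ be a distribution on $\mathcal{X}_{\mathcal{I}}\times\mathcal{Y}_{\mathcal{I}}$ and let $T$ be a cut. The \emph{simulating channel} of $(v,T)$ is
\begin{equation}
r(\by|\bx)\triangleq v(y_{T^c}|x_{T^c})\,v(y_T|\bx,y_{T^c}).\label{eqSimulating}
\end{equation}
It imitates $v(\by|\bx)$, except that the outputs in $T^c$ ignore the inputs in $T$.

\begin{Lemma}\label{lemGuess}
If $r$ is the simulating channel of $(v,T)$, then every $(n,R_{\mathcal{I}})$-code satisfies $P_r(\mathcal{A})\le2^{-nR(T)}$.
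\end{Lemma}
\begin{IEEEproof}
By Definition~\ref{defCode}, $\bx_k$ is a function of $(\bw,\by^{k-1})$, and $x_{T^c,k}$ is a function of $(w_{T^c},y_{T^c}^{k-1})$. Substitute \eqref{eqSimulating} into \eqref{eqLaw} and sum over $y_{T,n},y_{T,n-1},\ldots,y_{T,1}$ in this order. Each sum removes one factor $v(y_{T,k}|\bx_k,y_{T^c,k})$, which leaves
\[
P_r(\bw,y_{T^c}^n)=\frac{1}{|\mathcal{W}_{\mathcal{I}}|}\prod_{k=1}^n v(y_{T^c,k}|x_{T^c,k}).
\]
The right side does not depend on $w_T$. Under $P_r$, therefore, $W_T$ is uniform and independent of $(W_{T^c},Y_{T^c}^n)$.

Choose $d\in T^c\cap\mathcal{D}$. On $\mathcal{A}$, the tuple $W_T$ equals a fixed function of $(W_d,Y_d^n)$, because $W_i=\psi_{i,d}(W_d,Y_d^n)$ for $i\in\mathcal{S}$ and $W_i=1$ otherwise. Hence $P_r(\mathcal{A})\le1/|\mathcal{W}_T|\le2^{-nR(T)}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

\subsection{Averaging over the Correctly Decoded Transmissions}
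Fix a rate tuple $R_{\mathcal{I}}$ and an $(n,R_{\mathcal{I}})$-code with $P_q(\mathcal{A})>0$, and define
\begin{equation}
v(\bx,\by)\triangleq\frac1n\sum_{k=1}^nP_q\{\bX_k=\bx,\bY_k=\by\mid\mathcal{A}\}.\label{eqAverage}
\end{equation}
Then $v$ lies in the set $\mathcal{V}$ of distributions on $\mathcal{X}_{\mathcal{I}}\times\mathcal{Y}_{\mathcal{I}}$ that vanish wherever $q$ does. Fix a cut $T$, and let $r$ be the simulating channel of $(v,T)$. On the support of $v$, both $q$ and $r$ are positive, and \eqref{eqSimulating} gives
\begin{equation}
\log\frac{r(\by|\bx)}{q(\by|\bx)}=\log\frac{v(\by|\bx)}{q(\by|\bx)}-\log\frac{v(y_{T^c}|\bx)}{v(y_{T^c}|x_{T^c})}.\label{eqRatio}
\end{equation}

\subsection{Applying Jensen's Inequality}
Let $\mathbb{E}$ denote expectation under $P_q(\,\cdot\mid\mathcal{A})$. Under this distribution every pair $(\bX_k,\bY_k)$ lies in the support of $v$, so the logarithms below are finite. We have
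\begin{align}
-nR(T)
&\stackrel{\text{(a)}}{\ge}\log P_r(\mathcal{A})\notag\\
&\stackrel{\text{(b)}}{\ge}\log P_q(\mathcal{A})+\log\mathbb{E}\left[\prod_{k=1}^n\frac{r(\bY_k|\bX_k)}{q(\bY_k|\bX_k)}\right]\notag\\
&\stackrel{\text{(c)}}{\ge}\log P_q(\mathcal{A})+\sum_{k=1}^n\mathbb{E}\left[\log\frac{r(\bY_k|\bX_k)}{q(\bY_k|\bX_k)}\right]\notag\\
&\stackrel{\text{(d)}}{=}\log P_q(\mathcal{A})+nD(v_{\bY|\bX}\|q|v_{\bX})-nI_v(X_T;Y_{T^c}|X_{T^c}),\label{eqChain}
\end{align}
where
\begin{enumerate}
\item[(a)] is Lemma~\ref{lemGuess};
\item[(b)] discards the outcomes in $\mathcal{A}$ with $P_q(\bw,\by^n)=0$ and uses that, by \eqref{eqLaw}, the product equals $P_r/P_q$ on the others;
\item[(c)] is Jensen's inequality;
\item[(d)] holds because, by \eqref{eqAverage}, the sum is $n$ times the mean of \eqref{eqRatio} under $v$.
\end{enumerate}

\subsection{Identifying the Input Distribution}\label{subsecIdentify}
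For $u\in\mathcal{V}$, define
\begin{equation}
F(u)\triangleq D(u_{\bY|\bX}\|q|u_{\bX})+\max_{T\in\mathcal{T}}\big\{R(T)-I_u(X_T;Y_{T^c}|X_{T^c})\big\}.\label{eqF}
\end{equation}
Both terms are nonnegative, the second because the empty cut contributes $0$. Both are continuous on the compact set $\mathcal{V}$, because entropy is continuous and the first term is $-H_u(\bY|\bX)$ plus a linear function of $u$. So $F$ has a minimizer $u^*$, which we choose depending only on the network and on $R_{\mathcal{I}}$.

Since \eqref{eqChain} holds for all cuts with the same $v$, it says that $\log P_q(\mathcal{A})\le-nF(v)$. Thus, for every $n$, every $(n,R_{\mathcal{I}})$-code satisfies
\begin{equation}
P_q(\mathcal{A})\le2^{-nF(u^*)},\label{eqExponent}
\end{equation}
the case $P_q(\mathcal{A})=0$ being trivial.

Now suppose that $R_{\mathcal{I}}\notin\mathcal{R}_{\text{cut-set}}$. If $F(u^*)$ were zero, both terms in \eqref{eqF} would vanish. The first would give $u^*=u^*_{\bX}q$, and the second would then place $R_{\mathcal{I}}$ in $\mathcal{R}(T,u^*_{\bX})$ for every cut $T$, a contradiction. Hence $F(u^*)>0$, and by \eqref{eqExponent} the error probabilities of every sequence of $(n,R_{\mathcal{I}})$-codes tend to one. So $R_{\mathcal{I}}\notin\mathcal{C}_\epsilon$ for every $\epsilon<1$, which proves Theorem~\ref{thmMain}.\hfill$\blacksquare$

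\subsection{Comparison to Earlier Proofs}
The proof in \cite{FT16} defines a new tilted distribution in each time slot by a recursion, and verifies five properties of the resulting simulating distribution. It then single-letterizes a R\'enyi divergence and uses a uniform Taylor estimate to let the order tend to one. Here the single memoryless channel \eqref{eqSimulating} replaces the recursion, single-letterization is the identity (d), and there is no order to tune. The tilting in \cite{FT16} also depends on $T$, whereas \eqref{eqAverage} does not. This is why we reach $\mathcal{R}_{\text{cut-set}}$ at no extra cost.

The proof in \cite{FT19} splits $\mathcal{A}$ according to the input type and the conditional type of the outputs. It derives two exponential bounds for each piece, selects a violated cut for each input type, and adds up the pieces. The exponents of those two bounds have the same form as \eqref{eqChain} for a nonempty cut and for the empty cut. Our $v$ is the \emph{mean} joint type given $\mathcal{A}$, and Jensen's inequality shows that the bound at this one distribution already controls all of $\mathcal{A}$. The splitting and the counting disappear, the two bounds become one, and \eqref{eqExponent} has no polynomial prefactor.

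The proof in \cite{KK19} needs a causal blowing-up lemma, the equivalence between exponential strong converses and weak edge removal, and a weak converse for a network with an added edge. It buys far greater generality, but none of these steps is needed for the cut-set bound. The change-of-measure proofs in \cite{TW20,HWS23} treat other problems. After conditioning, they rerun a weak converse on $n$-letter entropies, supported by a variational formula or a restriction to typical sequences. No $n$-letter entropy occurs above.

Finally, for $\mathcal{R}_{\text{out}}$ alone, a natural alternative is to merge the nodes on each side of a cut and imitate the classical Chebyshev argument for channels with feedback (see \cite{Wol78}). That route still needs a version of Lemma~\ref{lemGuess}. It also needs the optimality conditions for capacity, a martingale variance estimate and a threshold test, and it yields no common input distribution.

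\section{Networks with Tight Cut-Set Bound}\label{secTight}
Call the cut-set bound \emph{tight} if $\mathcal{R}_{\text{cut-set}}$ is the closure of $\mathcal{C}_0$. Examples include wireless erasure networks and networks of independent point-to-point channels (see \cite[Section~VII]{FT16}), as well as the physically degraded relay channel \cite{CEG79}.

\begin{Corollary}
If the cut-set bound is tight, then at every rate tuple outside the closure of $\mathcal{C}_0$ the probability of correct decoding of any sequence of codes tends to zero exponentially fast.
\end{Corollary}
\begin{IEEEproof}
Such a tuple lies outside $\mathcal{R}_{\text{cut-set}}$, so $F(u^*)>0$ in \eqref{eqExponent}, as shown in Section~\ref{subsecIdentify}.
\end{IEEEproof}

For a point-to-point channel, with or without output feedback, the only cuts are the empty set and the transmitter. The exponent in \eqref{eqExponent} then equals
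\[
\min_{u_{X,Y}}\Big\{D(u_{Y|X}\|q|u_X)+\max\{0,R-I_u(X;Y)\}\Big\},
\]
which is known to be the exact exponent \cite{DK79,CK82}. In this case the Jensen step loses nothing on the exponential scale.

\section{Conclusion and Future Work}\label{secConclusion}
The strong converse form of the cut-set bound follows from a guessing bound and Jensen's inequality, once the auxiliary channel is fitted to the correctly decoded transmissions. We leave two questions. First, for which networks besides point-to-point channels is the exponent in \eqref{eqExponent} exact? Second, can fitting a Gaussian channel to conditional second moments replace the quantization arguments used for Gaussian networks in \cite{FT19}?

\end{document}
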